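\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\longto}{\longrightarrow}
\def\bQ{{\mathbf{Q}}} \def\bZ{{\mathbf{Z}}} \def\bF{{\mathbf{F}}}
\def\cK{{\mathcal{K}}}
\def\fp{{\mathfrak{p}}} \def\fq{{\mathfrak{q}}} \def\fb{{\mathfrak{b}}}
\def\cart{{\mathrm{c}}} \def\diff{{\mathrm{d}}}
\def\Hfl{{\mathrm{H}^1(Y_{\mathrm{fl}},C[\fp]^{\mathrm{D}})}}
\DeclareMathOperator\Cl{Cl}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Li{Li}
\DeclareMathOperator\Reg{Reg}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\res{res}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\pr{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
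\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title[Herbrand-Ribet for all eigenspaces]{A Herbrand-Ribet theorem for all cyclotomic eigenspaces over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Taelman's Herbrand-Ribet theorem for the Carlitz module decides the vanishing of the eigenspaces whose index $n$ is divisible by $q-1$. We remove this restriction: the $n$-th eigenspace at a prime $\fp$ is nonzero precisely when $\fp$ divides all the coefficients in the expansion of the Carlitz zeta value $\zeta(n)$ in polylogarithms. More generally, over any finite separable extension of $\bF_q(t)$ we construct a finite module, independent of $\fp$, whose reductions are dual to the $n$-th eigenspaces, and we express its size in terms of a zeta value.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the theorems}

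Let $p$ be an odd prime, $\Cl$ the class group of $\bQ(\mu_p)$ and $\omega$ the mod $p$ cyclotomic character. For $1<n<p-1$ consider the eigenspace
\[
	(\bF_p\otimes \Cl)(\omega^{1-n}).
\]
When $n$ is even, it is nonzero exactly when $p$ divides the $n$-th Bernoulli number, by Herbrand \cite{Her} and Ribet \cite{Rib}. When $n$ is odd, it vanishes according to the Kummer-Vandiver conjecture. For either parity it is the reduction modulo $p$ of a finite group which does not depend on $p$, namely $K_{2n-2}(\bZ)$. The link with $K$-theory was used by Kurihara \cite{Kur} to prove the vanishing for $n=3$, and by Soul\'e \cite{Sou} to prove it for $p$ beyond an explicit bound depending on $n$.

\bigskip

Taelman \cite{Tae} proved a function field version of the first of these statements. We will extend his theorem to all eigenspaces, and to other base fields, by constructing a counterpart of $K_{2n-2}$.

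Let $k$ be a field with $q$ elements, $A=k[t]$, $K=k(t)$ and $K_\infty=k((1/t))$. Let $C$ be the Carlitz module, on which $t$ acts by $x\mapsto tx+x^q$. For a prime $\fp\subset A$ of degree $d$, let $R$ be the integral closure of $A$ in $L=K(C[\fp])$ and put $Y=\Spec R$. The action on $C[\fp]$ gives an isomorphism $\chi$ from the Galois group $G$ of $L/K$ to $(A/\fp)^\times$. The role of the class group is played by the flat cohomology of the Cartier dual of $C[\fp]$,
\[
	\Hfl=\bigoplus_{n=1}^{q^d-1}\Hfl(\chi^{n-1}).
\]
Write $z/\exp_C z=\sum BC_nz^n$. The main theorem of \cite{Tae} is that for $0<n<q^d-1$ \emph{divisible by $q-1$},
\begin{equation}\label{eqtaelman}
	\Hfl(\chi^{n-1})\neq 0\quad\Longleftrightarrow\quad \fp\mid BC_n .
\end{equation}
For the other $n$ one has $BC_n=0$. Taelman asked whether the corresponding eigenspaces always vanish, and Angl\`es and Taelman \cite{AT13} showed that they do not. One therefore needs a substitute for $BC_n$.

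We find it in the relation between the zeta value and the Carlitz polylogarithm,
\[
	\zeta(n)=\sum_{a\in A\text{ monic}}\frac1{a^n},\qquad
	\Li_n(z)=\sum_{j\geq0}\frac{z^{q^j}}{\big((t-t^q)\cdots(t-t^{q^j})\big)^n}.
\]
By the work of Anderson and Thakur \cite{AnTh} and of Yu \cite{Yu} (see also \S\ref{secrational}), for every $n\geq1$ there are unique $\beta_{n,i}\in K$ with
\begin{equation}\label{eqbeta}
	\zeta(n)=\sum_{i=0}^{n-1}\beta_{n,i}\Li_n(t^i).
\end{equation}
They are $\fp$-integral if $n\leq q^d$. Let $b_n\in K^\times$ be their greatest common divisor, that is, the monic generator of the fractional ideal which they span.

\begin{theorem}\label{thmmain}
Let $1\leq n\leq q^d-1$. Then $\Hfl(\chi^{n-1})$ is nonzero if and only if $\fp$ divides $b_n$. Its dimension over $A/\fp$ is at most $v_\fp(b_n)$.
\end{theorem}

This covers all $q^d-1$ eigenspaces. It follows from a more precise result, which determines the eigenspace itself and accounts for the exact power of $\fp$ in $b_n$.

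Let $F/K$ be any separable extension of finite degree $m$, let $S$ be the integral closure of $A$ in $F$, and put $F_\infty=K_\infty\otimes_KF$. From now on we let $L=F(C[\fp])$, with $R$ and $Y$ defined as before. If $\fp$ is unramified in $F$ then $\chi$ still identifies $G=\Gal(L/F)$ with $(A/\fp)^\times$. Writing $|X|$ for the monic generator of the Fitting ideal of a finite $A$-module $X$, we have the Goss zeta value
\[
	\zeta_S(n)=\prod_{\fq\subset S\text{ maximal}}\big(1-|S/\fq|^{-n}\big)^{-1}\in K_\infty.
\]
Let $E=C^{\otimes n}$ be the $n$-th tensor power of $C$, with exponential map
\[
	\exp\colon\Lie(F_\infty)\longto E(F_\infty).
\]
In \S\ref{secmu} we define an explicit $A$-linear map $\mu$ from $E(F)$ to a $K$-vector space of dimension $(n-1)m$. Let $E_0(S)$ be its kernel on $E(S)$.

\begin{definition}
The \emph{class module} and the \emph{unit module of weight $n$} are
\[
	\cK_n(S)=\frac{E(F_\infty)}{E_0(S)+\exp\Lie(F_\infty)},\qquad U_n(S)=\exp^{-1}E_0(S).
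\]
\end{definition}

For $n=1$ these are the modules of \cite{TaeL}. We will see that the last coordinates of the elements of $U_n(S)$ form a lattice in $F_\infty$. Let $\Reg_n(S)\in K_\infty^\times$ be its covolume relative to $S$, and put
\[
	b_n(S)=\zeta_S(n)/\Reg_n(S).
\]

\begin{theorem}\label{thmgeneral}
For every $n\geq1$ the module $\cK_n(S)$ is finite and $b_n(S)$ lies in $K^\times$. If $\fp$ is unramified in $F$ and $n\leq q^d-1$, then
\begin{enumerate}
\item $\Hfl(\chi^{n-1})\cong\Hom_A(\cK_n(S),A/\fp)$;
\item the $\fp$-primary part of $\cK_n(S)$ has length $v_\fp(b_n(S))$.
\end{enumerate}
In particular $\Hfl(\chi^{n-1})$ is nonzero if and only if $\fp$ divides $b_n(S)$.
\end{theorem}

Theorems \ref{thmmain} and \ref{thmgeneral} are deduced in \S\ref{secoverview} from the results of \S\S\ref{secmu}--\ref{secrational}.

For given $F$ and $n$, the eigenspace is thus nonzero for only finitely many $\fp$. For $F=K$ this can be made effective. Recall from \cite[Theorem 3.8.3]{AnTh} that there is a $z_n\in\Lie(K_\infty)$ with last coordinate $\Gamma_n\zeta(n)$ such that $Z_n=\exp z_n$ lies in $E(A)$. Here $\Gamma_n\in A$ is the Carlitz factorial of $n-1$.

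\begin{corollary}\label{corrational}
Let $F=K$ and fix $n\geq1$. For $\fp$ with $q^{\deg\fp}>n$ let $h_n(\fp)$ be the dimension of $\Hfl(\chi^{n-1})$. Then
\begin{enumerate}
\item $\sum_\fp h_n(\fp)\deg\fp\leq n\log_qn$;
\item $h_n(\fp)=0$ if $n\leq q^2$, and $h_n(\fp)\leq\lceil\log_qn\rceil-2$ otherwise;
\item if $q-1\nmid n$, then $h_n(\fp)>0$ if and only if $Z_n\in\fp E(A)$.
\end{enumerate}
\end{corollary}

In the totally real case the regulator can be evaluated for $n$ divisible by $q-1$. Let $\tilde\pi$ be the Carlitz period.

\begin{corollary}\label{correal}
Assume that $\infty$ splits completely in $F$, and let $\delta\in K_\infty$ be the determinant of an $A$-basis of $S\subset F_\infty=K_\infty^m$. Let $\fp$ be unramified in $F$ and let $0<n<q^d-1$ be a multiple of $q-1$. Then $\delta\,\zeta_S(n)/\tilde\pi^{nm}$ is a $\fp$-integral element of $K$, and it is divisible by $\fp$ if and only if $\Hfl(\chi^{n-1})\neq0$.
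\end{corollary}

Since $\zeta(n)/\tilde\pi^n=BC_n$ for such $n$, the case $F=K$ is (\ref{eqtaelman}).

\begin{remark}
The closest earlier results are the following. Angl\`es and Taelman \cite{AT15} computed the Fitting ideals of the components of the class module of $R$ which correspond to $q-1\mid n$. For the other components they proved a $\fp$-adic class number formula, and showed that the Fitting ideal equals that of the units of $L$ modulo Anderson's special points. These descriptions involve the field $L$, which varies with $\fp$, whereas $b_n$ and $\cK_n(A)$ depend only on $n$. Angl\`es, Pellarin and Tavares Ribeiro \cite[Theorem 9.16]{APT} extended (\ref{eqtaelman}) to Dirichlet characters of other conductors, keeping the condition modulo $q-1$. In \S\ref{seccomplement} we treat all these characters without that condition. The primes which occur in (\ref{eqtaelman}) are studied in \cite{ANT19} and \cite{LH}.
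\end{remark}

\begin{remark}
The usual class module of $C^{\otimes n}$ over $A$ is zero (see \cite{GM}, or Lemma \ref{lembasis}), so it is essential to replace $E(S)$ by $E_0(S)$. The map $\mu$ is a logarithm followed by a differential operator which kills the periods, like Manin's homomorphism for abelian varieties \cite{Man}. For the relation between the periods of $C^{\otimes n}$ and hyperderivatives see \cite{Mau}. That $\zeta_S(n)$ is a rational multiple of a determinant of last coordinates of logarithms is known from \cite{AnTh} and \cite{ANT20}. The point of Theorem \ref{thmgeneral} is the meaning of the rational factor.
\end{remark}

\begin{remark}
Theorem \ref{thmformula} below relates $|\cK_n(S)|$ to $b_n(S)$ at every prime. At the finitely many primes excluded in Theorem \ref{thmgeneral} it contains a local factor which we do not evaluate.
\end{remark}

\section{An explicit matrix and some examples}\label{secexamples}

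In this section $F=K$. The dimension of the eigenspace can then be read off from a small matrix over $A$. Let $r\geq1$ be minimal with $q^r\geq n$, let $n_0,\ldots,n_{r-1}$ be the base $q$ digits of $q^r-n$, and let $s$ be their sum. Put
\[
	f=\prod_{j=0}^{r-1}(t^{q^j}-\theta)^{n_j}=\sum_{i\in\bZ}f_i\theta^i\in A[\theta],
	\qquad w=\max\Big(0,\Big\lfloor\frac{s-q}{q-1}\Big\rfloor\Big),
\]
and, with Kronecker's symbol,
\[
	T_n=\big(f_{qi-j}+\delta_{i,j+1}-t^{q^r}\delta_{i,j}\big)_{1\leq i\leq w+1,\ 1\leq j\leq w}.
\]

\begin{proposition}\label{propmatrix}
If $n\leq q^d-1$ then $\Hfl(\chi^{n-1})$ is isomorphic to the kernel of $T_n\colon(A/\fp)^w\to(A/\fp)^{w+1}$.
\end{proposition}

The proof is in \S\ref{secrational}. If $q-1$ divides $n$ then the last row of $T_n$ is zero, and the link between the remaining determinant and $BC_n$ is found in \cite[Proposition 4.3]{ANT19}.

\begin{example}
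For $n\leq q$ one has $\zeta(n)=\Li_n(1)$, so $b_n=1$. The next of the formulas of \cite{AnTh} is
\[
	(t^q-t)\,\zeta(q+1)=(2t^q-t)\Li_{q+1}(1)-\Li_{q+1}(t^q),
\]
so $b_{q+1}=1/(t^q-t)$.
\end{example}

\begin{example}
For $q=2$ and $n=9$ the only nonzero entry of $T_n$ is
\[
	t^{16}+t^6+t^5+t^3=(t^2+t)^3(t^4+t+1)(t^6+t^5+t^3+t^2+1).
\]
The quartic factor is the prime in Table 1 of \cite{Tae}.
\end{example}

\begin{example}
Let $q=5$ and $n=2187$, which is not divisible by $q-1$. The digits of $5^5-n$ are $3,2,2,2,1$, so $w=1$ and the entries of $T_n$ are $f_4-t^{5^5}$ and $f_9+1$. Work modulo $\fp=(t^5-t-1)$, where $t^{5^j}=t+j$, and put $y=\theta-t$. Then
\begin{align*}
	f&=(y^5-y)\,y^2(y-1)(y-2)(y-3)\\
	 &=y^{10}-y^9+y^8-y^7-y^6+y^5-y^4+y^3.
\end{align*}
As $y^5=\theta^5-t-1$, we get $f_9=-1$ and $f_4=t$. Hence $T_n$ vanishes modulo $\fp$, the eigenspace has dimension one, and $\fp$ divides all $2187$ coefficients in (\ref{eqbeta}).
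\end{example}

\section{Notation and conventions}

\emph{Basic setup.} We fix $F$ and $n\geq1$. A prime $\fp$ of degree $d$ is called \emph{admissible} if it is unramified in $F$ and $n\leq q^d-1$. We write $P$ for its monic generator, $\kappa=A/\fp$, $\alpha\in\kappa$ for the class of $t$, and $\alpha_j=\alpha^{q^j}$. A subscript $(\fp)$ denotes localization at $\fp$. Unadorned tensor products are over $k$.

\emph{Two variables.} When $t$ is regarded as an element of $F$ we call it $\theta$. For a $k[\theta]$-algebra $B$, the endomorphism $\tau$ of $B[t]=A\otimes B$ or of $\kappa\otimes B$ is the identity on the first factor and the $q$-th power on the second. Elements of $B[t]$ act on $\kappa\otimes B$-modules through $t\mapsto\alpha$.

\emph{Lattices.} A lattice in a finite-dimensional $K_\infty$-vector space is the $A$-span of a basis. The index $[\Lambda_1:\Lambda_2]\in K_\infty^\times$ is the determinant, scaled to be monic, of a linear map taking $\Lambda_1$ onto $\Lambda_2$. It equals $|\Lambda_1/\Lambda_2|$ if $\Lambda_2\subset\Lambda_1$.

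\emph{Tensor powers.} Put $\partial=(t-\theta)^n-\tau$ and
\[
	E(B)=B[t]/\partial B[t],\qquad \Lie(B)=B[t]/(t-\theta)^nB[t].
\]
In both $A$-modules each class has a unique representative $\sum_{i<n}y_i(t-\theta)^i$ with $y_i\in B$. In the coordinates $(y_{n-1},\ldots,y_0)$ these are the $t$-module $C^{\otimes n}$ of \cite{AnTh} and its Lie algebra. The last coordinate is the map
\[
	\epsilon\colon\Lie(B)\to B,\quad t\mapsto\theta,
\]
and we put $N(B)=\ker\epsilon$. If $q^r\geq n$ then $t^{q^r}=\theta^{q^r}$ in $\Lie(B)$. Hence $\Lie(S_{(\fp)})$, $\Lie(F)$ and $\Lie(F_\infty)$ arise from the free $A$-module $\Lie(S)$, of rank $nm$, by extending scalars to $A_{(\fp)}$, $K$ and $K_\infty$. The map $\exp$ is $A$-linear, entire, and tangent to the identity.

\emph{Cartier operator and residues.} Let $X$ be a smooth curve over $k$, and $\Phi$ the endomorphism of $X_\kappa$ given by $\tau$. It permutes the points above a closed point $x$ of $X$. If $\pi$ is a uniformizer at $x$, the $\kappa$-linear $q$-Cartier operator is given by
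\[
	\cart\Big(\sum a_i\pi^i\,\frac{\diff\pi}{\pi}\Big)=\sum\tau^{-1}(a_{qi})\pi^i\,\frac{\diff\pi}{\pi},\qquad a_i\in\kappa\otimes k(x).
\]
Thus $\cart(\tau(h)\eta)=h\,\cart\eta$, and for every closed point $y$ of $X_\kappa$:
\begin{itemize}
\item[(C1)] if $\eta$ is regular at $y$ then $\cart\eta$ is regular at $\Phi y$, and if $\eta$ has a simple pole at $y$ then $\cart\eta$ has a simple pole at $\Phi y$;
\item[(C2)] $\res_{\Phi y}\cart\eta=\res_y\eta$, where residues are traced down to $\kappa$.
\end{itemize}
On $\Spec(\kappa\otimes S)$ and on $Y_\kappa$ we denote by $\Sigma_j$, for $j\in\bZ/d\bZ$, the set of points where $\theta=\alpha_j$. Then $\Phi\Sigma_j=\Sigma_{j+1}$. We write $\Res_j$ and $\Res_\infty$ for the sum of the residues over $\Sigma_j$ and over the infinite places.

\section{Overview of the proof}\label{secoverview}

The map $\mu$ takes values in $N(F)$. Put $M=\mu(E(S))$. In \S\ref{secformula} we deduce the following from Fang's class number formula for $t$-modules.

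\begin{theorem}\label{thmformula}
The module $\cK_n(S)$ is finite, $\epsilon U_n(S)$ is a lattice in $F_\infty$, and $M$ is a lattice in $N(F_\infty)$. With $\Reg_n(S)=[S:\epsilon U_n(S)]$ we have
\[
	\zeta_S(n)=\Reg_n(S)\cdot|\cK_n(S)|\cdot[N(S):M].
\]
The last factor lies in $K^\times$ and is a unit at every admissible prime.
\end{theorem}

The class module and flat cohomology are compared by means of a space of meromorphic differentials on the base curve,
\[
	W_n=\big\{\eta\in P(\theta)^{-n}(\kappa\otimes\Omega_S)\ :\ \cart\eta=(\alpha-\theta)^n\eta\big\}.
\]
In \S\ref{secflat} we pass from $Y$ to $\Spec S$ by dividing by a power of a Gauss sum.

\begin{theorem}\label{thmflat}
If $\fp$ is admissible then $\Hfl(\chi^{n-1})\cong W_n$.
\end{theorem}

In \S\ref{secresidue} we show that the residues of an element of $W_n$ along $\Sigma_0,\ldots,\Sigma_{d-1}$ reproduce the first $d$ terms of the logarithm of $E$. This gives the second comparison.

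\begin{theorem}\label{thmresidue}
If $\fp$ is admissible then $W_n\cong\Hom_A(\cK_n(S),\kappa)$.
\end{theorem}

Finally, in \S\ref{secrational} we compute the unit module for $F=K$ and obtain:

\begin{proposition}\label{propbn}
There is a unique expansion \textup{(\ref{eqbeta})}, and $b_n(A)=b_n$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thmmain} and \ref{thmgeneral}]
Part (1) of Theorem \ref{thmgeneral} is the combination of Theorems \ref{thmflat} and \ref{thmresidue}. The finiteness, the rationality and part (2) follow from Theorem \ref{thmformula}. For a finite $A$-module $X$, the dimension of $\Hom_A(X,\kappa)$ is at most the length of the $\fp$-primary part of $X$, and is zero only if that length is zero. This gives the last claim of Theorem \ref{thmgeneral}, and by Proposition \ref{propbn} also Theorem \ref{thmmain}.
\end{proof}

\section{A differential character of $C^{\otimes n}$}\label{secmu}

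Choose $r\geq1$ with $q^r\geq n$. Let $B$ be one of the rings $F$, $F_\infty$ or $S_{(\fp)}$, where in the last case $\fp$ is admissible and $r=d$. Put $\Pi_0=1$ and
\[
	\Pi_j=(t-\theta^q)(t-\theta^{q^2})\cdots(t-\theta^{q^j}).
\]
For $j<r$ the element $\epsilon(\Pi_j)$ is a unit of $B$, so $\Pi_j$ is a unit of the ring $\Lie(B)$. We may therefore define an $A$-linear map
\[
	\log_r\colon B[t]\to\Lie(B),\quad Q\mapsto\sum_{j=0}^{r-1}\tau^j(Q)\,\Pi_j^{-n}.
\]
On the image of $\partial$ the sum telescopes:
\begin{equation}\label{eqtelescope}
	\log_r(\partial Q)=-\tau^r(Q)\,\Pi_{r-1}^{-n}.
\end{equation}
Let $D$ be the image of the ring $\tau^r(B[t])$ in $\Lie(B)$, and put $V(B)=\Pi_{r-1}^{-n}D$.

\begin{lemma}\label{lemsplit}
We have $\Lie(B)=V(B)\oplus N(B)$. If $B$ is $F$ or $F_\infty$, then $V(B)$ is a subspace over $K$, respectively $K_\infty$. In these two cases it does not depend on $r$, and it contains $\tau^j(Q)\Pi_j^{-n}$ for all $j\geq r$ and $Q\in B[t]$.
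\end{lemma}

\begin{proof}
The ring $B$ is \'etale over a localization of $k[\theta]$ or over $k((1/\theta))$. So it is free over its subring $B^{q^r}$ of $q^r$-th powers, with basis $1,\theta,\ldots,\theta^{q^r-1}$. The map $B^{q^r}[t]\to B$, $t\mapsto\theta$, is therefore surjective, and its kernel is generated by $(t-\theta)^{q^r}$, which vanishes in $\Lie(B)$. Hence $\epsilon\colon D\to B$ is a ring isomorphism, and $\epsilon\colon V(B)\to B$ is bijective. This is the first claim.

Now let $B$ be $F$ or $F_\infty$. The ring $D$ contains $t$ and the $q^r$-th powers of the scalars, so it contains all scalars. For $j\geq r$ the element $t-\theta^{q^j}$ is a unit of $D$, because its image in $B$ is a unit. Thus $\tau^j(Q)\Pi_j^{-n}\in V(B)$. For the same reason the space defined with $r+1$ is contained in the one defined with $r$, and the two are equal since both are complements to $N(B)$.
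\end{proof}

Let $\pr\colon\Lie(B)\to N(B)$ be the projection with kernel $V(B)$.

\begin{definition}
The map $\mu\colon E(B)\to N(B)$ is induced by $\pr\circ\log_r$.
\end{definition}

It is well defined by (\ref{eqtelescope}). By Lemma \ref{lemsplit} it is independent of $r$ and compatible with the inclusions $S_{(\fp)}\subset F\subset F_\infty$. For instance, if $n=2$ then
\[
	\mu\big(y_0+y_1(t-\theta)\big)=\Big(y_1-\frac{\diff y_0}{\diff\theta}\Big)(t-\theta).
\]

We next compare $\mu$ with the analytic logarithm. Let $|\cdot|_\infty$ be the maximum of the absolute values on the factors of $F_\infty$, normalized by $|\theta|_\infty=q$. On $F_\infty[t]$ use the Gauss norm of radius $q$,
\[
	\Big\|\sum y_i(t-\theta)^i\Big\|=\max_i q^i|y_i|_\infty,
\]
which may equally be computed from the expansion in powers of $t$. The same formula with $i<n$ defines the quotient norm on $\Lie(F_\infty)$, which is submultiplicative. Put $\rho=q^{nq/(q-1)}$.

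\begin{lemma}\label{lemlog}
Let $Q\in F_\infty[t]$ have degree less than $n$, with $0<\|Q\|<\rho$. Then $\log Q=\lim_r\log_rQ$ exists, $\|\log Q-Q\|<\|Q\|$, and $\exp\log Q=Q$.
\end{lemma}

\begin{proof}
We have $\|\tau Q\|\leq\|Q\|^q$, and $\|(t-\theta^{q^j})^{-1}\|=q^{-q^j}$ for $j\geq1$. Hence
\[
	\|\tau^j(Q)\Pi_j^{-n}\|\leq\rho\,(\|Q\|/\rho)^{q^j},
\]
which gives the first two claims. As a formal power series in the coordinates of $Q$, the map $\log$ is tangent to the identity, and by (\ref{eqtelescope}) it intertwines the actions of $t$ on $E$ and on $\Lie$. So it is the formal inverse of $\exp$. Since $\exp$ is entire and the terms of $\log Q$ tend to zero, the formal identity may be evaluated at $Q$.
\end{proof}

This form of the logarithm is well known, see \cite{AnTh} and \cite{GM}.

\begin{proposition}\label{propmuexp}
On $\Lie(F_\infty)$ we have $\mu\circ\exp=\pr$.
\end{proposition}

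\begin{proof}
If $x$ is small then $x=\log Q$ with $Q=\exp x$. By Lemma \ref{lemsplit} the difference $\log Q-\log_rQ$ lies in the closed subspace $V(F_\infty)$, so $\pr x=\mu(Q)$. Both sides of the claimed identity are $A$-linear, and every $x$ becomes small after division by a power of $t$.
\end{proof}

At admissible primes the image $M$ of $E(S)$ is as large as possible.

\begin{lemma}\label{lemlocal}
If $\fp$ is admissible, then $M_{(\fp)}=N(S_{(\fp)})$, and $\mu$ maps $P(\theta)^nS[t]$ into $\fp M_{(\fp)}$.
\end{lemma}

\begin{proof}
Take $r=d$. Reducing $\log_d\colon S[t]\to\Lie(S_{(\fp)})$ modulo $\fp$ gives a map
\[
	\kappa\otimes S\longto(\kappa\otimes S)/(\alpha-\theta)^n.
\]
Its $j$-th term vanishes on the multiples of $(\alpha_j-\theta)^n$, because $\tau^j(\alpha_j-\theta)=(\alpha-\theta)^{q^j}$. So the map vanishes on the multiples of $P(\theta)^n$, and on the multiples of $\prod_{0<j<d}(\alpha_j-\theta)^n$ it coincides with the quotient map. Since the $\alpha_j$ are distinct, it is surjective. By Nakayama's lemma the image of $\log_d$ generates $\Lie(S_{(\fp)})$ over $A_{(\fp)}$. Both claims follow on applying $\pr$.
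\end{proof}

\section{A class number formula in weight $n$}\label{secformula}

Put
\[
	U=\exp^{-1}E(S),\qquad H=\frac{E(F_\infty)}{E(S)+\exp\Lie(F_\infty)}.
\]
Fang \cite[Theorem 1.10]{Fang}, extending \cite{TaeL}, proved that $U$ is a lattice in $\Lie(F_\infty)$, that $H$ is finite, and that
\[
	\prod_\fq\frac{|\Lie(S/\fq)|}{|E(S/\fq)|}=[\Lie(S):U]\cdot|H|.
\]
The numerator and denominator at $\fq$ are the determinants of $(t-\theta)^n$ and of $\partial$ on the free $A$-module $(S/\fq)[t]$, namely $|S/\fq|^n$ and $|S/\fq|^n-1$. So
\begin{equation}\label{eqfang}
	\zeta_S(n)=[\Lie(S):U]\cdot|H|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmformula}]
The kernel of the surjection $\cK_n(S)\to H$ is the quotient $E(S)/(E_0(S)+\exp U)$. By Proposition \ref{propmuexp}, the map $\mu$ identifies it with $M/\pr U$, and moreover $U_n(S)=U\cap V(F_\infty)$. We obtain an exact sequence
\begin{equation}\label{eqfive}
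	0\longto U_n(S)\longto U\overset{\pr}{\longto}M\longto\cK_n(S)\longto H\longto0.
\end{equation}

The $A$-module $M\subset N(F)$ is finitely generated, since $\log_r$ maps $S[t]$ into $\Pi_{r-1}^{-n}\Lie(S)$. Its submodule $\pr U$ spans $N(F_\infty)$, since $U$ spans $\Lie(F_\infty)$. Hence $\pr U$ and $M$ are lattices of rank $(n-1)m$, and $\cK_n(S)$ is finite. It also follows that $U_n(S)$ is a direct summand of $U$ of rank $m$. So it is a lattice in $V(F_\infty)$, and $\epsilon U_n(S)$ is a lattice in $F_\infty$.

Consider the isomorphism
\[
	(\epsilon,\pr)\colon\Lie(F_\infty)\longto F_\infty\oplus N(F_\infty).
\]
The image of $\Lie(S)$ meets the second summand in $N(S)$ and projects onto $S$. The image of $U$ meets the first summand in $\epsilon U_n(S)$ and projects onto $\pr U$. Computing with block triangular matrices we find
\[
	[\Lie(S):U]=[S:\epsilon U_n(S)]\cdot[N(S):M]\cdot[M:\pr U].
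\]
By (\ref{eqfive}) we have $[M:\pr U]\cdot|H|=|\cK_n(S)|$, so (\ref{eqfang}) gives the formula. The index $[N(S):M]$ is in $K^\times$ because both lattices lie in $N(F)$, and it is a unit at admissible primes by Lemma \ref{lemlocal}.
\end{proof}

\section{Flat cohomology and differentials on the base}\label{secflat}

Let $\fp$ be admissible and put $e=q^d-1$. The extension $L/F$ is totally and tamely ramified of degree $e$ above $\fp$, and unramified at the other finite places. In \cite[\S 10]{Tae}, which applies to any finite extension of $K$, the duality theory of Artin and Milne is used to obtain natural identifications
\begin{align}
	C[\fp](R)&=\{g\in\kappa\otimes R\ :\ \tau g=(\alpha-\theta)g\},\notag\\
	\Hfl&=\{\xi\in\kappa\otimes\Omega_R\ :\ \cart\xi=(\alpha-\theta)\xi\}.\label{eqflat}
\end{align}
Fix a nonzero $g$ in the first space. Up to a scalar it is one of Thakur's Gauss sums \cite{Tha}. The group $G$ acts on $g$, and on $\tau g$, through $\chi$.

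\begin{lemma}\label{lemgauss}
The function $g$ is invertible in $\kappa\otimes L$. The order of $\tau g$ is $q^{d-j}$ at the points of $\Sigma_j$, for $0\leq j<d$, and is zero at all other points of $Y_\kappa$.
\end{lemma}

\begin{proof}
As $\tau$ permutes the factors of $\kappa\otimes L$ transitively, $g$ is nonzero in each of them. For a closed point $y$ of $Y_\kappa$ we have
\[
	q\ord_{\Phi y}g-\ord_yg=\ord_y(\alpha-\theta),
\]
which is $e$ on $\Sigma_0$ and zero elsewhere. The orbits of $\Phi$ are finite, so this linear system has only one solution. Thus $g$ has order $q^{d-j}$ on $\Sigma_j$ for $1\leq j\leq d$, and order zero elsewhere. Now multiply by $\alpha-\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmflat}]
The $\chi^{n-1}$-eigenspace of $\kappa\otimes\Omega_L$ consists of the forms
\[
	\xi=(\tau g)^{n-1}\eta,\qquad\eta\in\kappa\otimes\Omega_F.
\]
We have $\cart\xi=g^{n-1}\cart\eta$ and $(\alpha-\theta)\xi=g^{n-1}(\alpha-\theta)^n\eta$. So $\xi$ satisfies the equation in (\ref{eqflat}) if and only if $\eta$ satisfies the equation defining $W_n$. Assume that they do. It remains to show that $\xi$ is regular on $Y_\kappa$ if and only if $P(\theta)^n\eta$ is regular on $\Spec(\kappa\otimes S)$.

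Away from $\fp$ this is clear from Lemma \ref{lemgauss}. At a point $y\in\Sigma_j$ of $Y_\kappa$, with $0\leq j<d$ and with image $x$ in $\Spec(\kappa\otimes S)$, we have
\[
	\ord_y\xi+1=(n-1)q^{d-j}+e\,(\ord_x\eta+1).
\]
Since $n-1<e$ we have $(n-1)q^{d-j}\leq(n-1)(e+1)<ne$. So if $\xi$ is regular then $\ord_x\eta\geq-n$, as required.

Conversely, let $\eta\in W_n$. The formula gives $\ord_y\xi\geq n-2\geq-1$ on $\Sigma_0$. Since $\cart\xi=(\alpha-\theta)\xi$ and $\alpha-\theta$ is a unit on $\Sigma_1,\ldots,\Sigma_{d-1}$, it follows from (C1) that all poles of $\xi$ on $Y_\kappa$ are simple. Again by (C1), a pole on some $\Sigma_j$ would produce poles on $\Sigma_{j+1},\ldots,\Sigma_{d-1}$, and then a pole of $\cart\xi$ on $\Sigma_0$. But $(\alpha-\theta)\xi$ is regular on $\Sigma_0$. Hence $\xi$ is regular.
\end{proof}

\section{Comparing differentials and the class module}\label{secresidue}

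Let $\fp$ be admissible. Recall that the residue pairing identifies $\Omega_\infty=F_\infty\diff\theta$ with the continuous $k$-linear dual of $F_\infty$, and that by Serre duality the annihilator of $S$ is $\Omega_S$. For $\eta\in\kappa\otimes\Omega_\infty$ put
\[
	\lambda_\eta\colon F_\infty[t]\to\kappa,\quad Q\mapsto\Res_\infty(Q\eta).
\]

\begin{lemma}\label{lemdual}
The map $\eta\mapsto\lambda_\eta$ is an isomorphism
\[
	\{\eta\in\kappa\otimes\Omega_\infty:\cart\eta=(\alpha-\theta)^n\eta\}\longto\Hom_A(E(F_\infty),\kappa).
\]
Every element of the target vanishes on $\exp\Lie(F_\infty)$.
\end{lemma}

\begin{proof}
The submodule $\exp\Lie(F_\infty)$ is divisible, so it is killed by every $A$-linear map $\lambda\colon E(F_\infty)\to\kappa$. It is also open, so $\lambda$ is continuous. The pull-back of $\lambda$ to $F_\infty[t]$ is determined by its restriction to $F_\infty$, and hence equals $\lambda_\eta$ for a unique $\eta$. By (C2) we have
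\[
	\lambda_\eta(\partial Q)=\Res_\infty\big(Q\,((\alpha-\theta)^n\eta-\cart\eta)\big),
\]
so $\lambda_\eta$ factors over $E(F_\infty)$ if and only if $\cart\eta=(\alpha-\theta)^n\eta$.
\end{proof}

\begin{lemma}\label{lemresidues}
For $\eta\in W_n$, $h\in\kappa\otimes F$ and $j\geq0$ we have
\[
	\Res_j(h\eta)=\Res_0\big(\tau^j(h)\,\Pi_j^{-n}\,\eta\big).
\]
\end{lemma}

\begin{proof}
By (C2),
\[
	\Res_j(h\eta)=\Res_j\big(h(\alpha-\theta)^{-n}\cart\eta\big)
	=\Res_{j-1}\big(\tau(h)(\alpha-\theta^q)^{-n}\eta\big).
\]
The claim follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmresidue}]
Let $\eta\in\kappa\otimes\Omega_\infty$ satisfy $\cart\eta=(\alpha-\theta)^n\eta$. By Lemma \ref{lemdual} it suffices to show that $\lambda_\eta$ vanishes on $E_0(S)$ if and only if $\eta\in W_n$.

Suppose that $\lambda_\eta$ vanishes on $E_0(S)$. Then its restriction to $E(S)$ factors through $\mu$, and hence through $M/\fp M=M_{(\fp)}/\fp M_{(\fp)}$. By Lemma \ref{lemlocal} it vanishes on $P(\theta)^nS[t]$. So $P(\theta)^n\eta$ annihilates $S$, and therefore lies in $\kappa\otimes\Omega_S$. Thus $\eta\in W_n$.

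Conversely let $\eta\in W_n$, and take $r=d$. The poles of $\eta$ on $\Sigma_0$ have order at most $n$, so $x\mapsto\Res_0(x\eta)$ is a well-defined map $\Lie(S_{(\fp)})\to\kappa$. It vanishes on $V(S_{(\fp)})$: for $h\in S_{(\fp)}[t]$, Lemma \ref{lemresidues} and (C2) give
\[
	\Res_0\big(\tau^d(h)\Pi_{d-1}^{-n}\eta\big)=\Res_{d-1}(\tau(h)\eta)
	=\Res_0\big(h(\alpha-\theta)^n\eta\big)=0.
\]
On the other hand, for $Q\in S[t]$ the residue theorem and Lemma \ref{lemresidues} give
\[
	\lambda_\eta(Q)=-\sum_{j=0}^{d-1}\Res_j(Q\eta)=-\Res_0\big(\log_d(Q)\,\eta\big).
\]
If $\mu(Q)=0$ then $\log_dQ\in V(S_{(\fp)})$, and we conclude that $\lambda_\eta(Q)=0$.
\end{proof}

\section{The rational function field}\label{secrational}

In this section $F=K$, so that $S=k[\theta]$. The following lemma is close to Theorems A and C of \cite{GM}; we include a proof in our notation.

\begin{lemma}\label{lembasis}
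We have $H=0$, and the elements $\log\theta^i$ with $0\leq i<n$ form an $A$-basis of $U$. For $a_i\in K_\infty$ we have $\|\sum a_i\log\theta^i\|=\max q^i|a_i|_\infty$.
\end{lemma}

\begin{proof}
Every point of $E(F_\infty)$ is congruent modulo $E(S)$ to one whose coordinates have absolute value less than $1$. Such a point has norm less than $\rho$, so it lies in the image of $\exp$ by Lemma \ref{lemlog}. Hence $H=0$.

Put $\nu=(t-\theta)/\theta$. The closed unit ball of $\Lie(F_\infty)$ modulo the open one is the ring $k[\nu]/(\nu^n)$. As $t=\theta(1+\nu)$, multiplication by $t$ multiplies norms by $q$, so $\|\cdot\|$ is a norm of $K_\infty$-vector spaces. The elements $(\theta/t)^i=(1+\nu)^{-i}$ with $0\leq i<n$ reduce to a basis of $k[\nu]/(\nu^n)$, so they form an orthonormal basis. By Lemma \ref{lemlog} the elements $t^{-i}\log\theta^i$ have the same reductions. This proves the norm formula.

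The $\theta^i$ form an $A$-basis of $\Lie(S)$. So the $\log\theta^i$ span a lattice $U'\subset U$ for which $[\Lie(S):U']$ has absolute value $1$. By (\ref{eqfang}) the same holds for $[\Lie(S):U]=\zeta(n)$. Hence $U'=U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propbn}]
By a theorem of Yu \cite[Theorem 2.3]{Yu}, a nonzero vector whose exponential is an algebraic point of $E$ has transcendental last coordinate. In particular $\epsilon$ is injective on $U$. Since $\epsilon(\log\theta^i)=\Li_n(t^i)$, these $n$ numbers are linearly independent over $K$.

The module $U_n(A)$ is a direct summand of $U$ of rank one. So it has a generator $u=\sum\gamma_i\log\theta^i$, where the $\gamma_i\in A$ have no common factor, and we may assume that $\epsilon u=\Reg_n(A)$. Then
\[
	\zeta(n)=b_n(A)\sum_{i=0}^{n-1}\gamma_i\Li_n(t^i),
\]
with $b_n(A)\in K^\times$ monic. Hence $\beta_{n,i}=b_n(A)\gamma_i$ and $b_n=b_n(A)$.
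\end{proof}

\begin{proof}[Proof of Proposition \ref{propmatrix}]
We compute $W_n$, with the notation of \S\ref{secexamples}. Put $a_j=\lceil n/q^j\rceil$. Then $r\leq d$, $a_r=1$, and $n_j=qa_{j+1}-a_j$.

Let $\eta\in W_n$. By Lemma \ref{lemresidues} its pole at $\alpha_j$ has order at most $a_j$, for $0\leq j<d$. For $j\geq r$ there is no pole at all, since by (C1) a simple pole would propagate to a pole of $\cart\eta=(\alpha-\theta)^n\eta$ at $\alpha$. Hence
\[
	\eta=h\,\diff\theta\prod_{j=0}^{r-1}(\alpha_j-\theta)^{-a_j}
\]
with $h\in\kappa[\theta]$. Conversely, all such forms lie in $P(\theta)^{-n}(\kappa\otimes\Omega_S)$. Since
\[
	(\alpha_j-\theta)^{-a_j}=(\alpha_j-\theta)^{n_j}\,\tau(\alpha_{j+1}-\theta)^{-a_{j+1}},
\]
the equation $\cart\eta=(\alpha-\theta)^n\eta$ becomes
\[
	\cart(fh\,\diff\theta)=(\alpha_r-\theta)h\,\diff\theta.
\]
For a nonzero solution, comparing degrees gives $q(\deg h+2)\leq s+\deg h+1$, so $\deg h<w$. For $h=\theta^{j-1}$ with $1\leq j\leq w$, the coefficient of $\theta^{i-1}\diff\theta$ in the difference of the two sides is $f_{qi-j}+\delta_{i,j+1}-\alpha_r\delta_{i,j}$. It vanishes for $i>w+1$, because then $qi-j>s$. So $W_n$ is the kernel of $T_n$ modulo $\fp$, and Theorem \ref{thmflat} concludes the proof.
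\end{proof}

\begin{proof}[Proof of Corollary \ref{corrational}]
If $n-1=\sum e_jq^j$ in base $q$, then $\Gamma_n=\prod D_j^{e_j}$, where $D_j$ is the product of the monic polynomials of degree $j$. So $\deg\Gamma_n\leq n\log_qn$, and $\Gamma_n$ is prime to every admissible $\fp$. Let $u$ be as in the proof of Proposition \ref{propbn}. As $z_n\in U$ and $\epsilon$ is injective on $U$, we have
\begin{equation}\label{eqzn}
	z_n=\Gamma_nb_nu,\qquad\Gamma_nb_n\in A.
\end{equation}

(1) The line $V(F_\infty)$ is spanned by $\Pi_{r-1}^{-n}$, whose norm is the absolute value of its last coordinate. Hence $|\epsilon u|_\infty=\|u\|\geq1$ by Lemma \ref{lembasis}, and $|b_n|_\infty\leq1$. So the nonzero polynomial $\Gamma_nb_n$ has degree at most $n\log_qn$. By Theorem \ref{thmmain} it is divisible by $\prod\fp^{h_n(\fp)}$.

(2) We have $s\leq r(q-1)$, so $w\leq\max(0,r-2)$. Now apply Proposition \ref{propmatrix}.

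(3) By (\ref{eqzn}) and Theorem \ref{thmmain}, we have $h_n(\fp)>0$ if and only if $z_n\in\fp U$. This implies $Z_n\in\fp E(S)$. Conversely, if $Z_n=PZ$ with $Z\in E(S)$, then $Z-\exp(z_n/P)$ is a $\fp$-torsion point of $E(F_\infty)$. By the snake lemma this torsion module is the kernel of $\partial$ on $\kappa((1/\theta))$. A nonzero element of the kernel would have degree $n/(q-1)$, which is not an integer. So $Z=\exp(z_n/P)$ and $z_n\in\fp U$.
\end{proof}

\section{Complement: totally real fields and Dirichlet characters}\label{seccomplement}

\begin{proof}[Proof of Corollary \ref{correal}]
By \cite[\S 2.5]{AnTh} the period lattice of $E$ is generated by a vector with last coordinate $\tilde\pi^n$, which is defined over $K_\infty$ when $q-1$ divides $n$. So the kernel $\Lambda$ of $\exp$ on $\Lie(F_\infty)$ satisfies $\epsilon\Lambda=\tilde\pi^nA^m$. It has finite index in $U_n(S)$, and up to a factor in $k^\times$ we have
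\[
	\frac{\delta\,\zeta_S(n)}{\tilde\pi^{nm}}=\frac{\zeta_S(n)}{[S:\epsilon\Lambda]}=\frac{b_n(S)}{|U_n(S)/\Lambda|}.
\]
The exponential embeds $U_n(S)/\Lambda$ in $E(F)$. By Theorem \ref{thmgeneral} it therefore suffices to show that $E(F)$ has no $\fp$-torsion, in other words that $\partial$ is injective on $\kappa\otimes F$. If $\partial h=0$, then $h/g^n\in\kappa\otimes L$ is fixed by $\tau$, so $h\in\kappa g^n$. But $h$ is $G$-invariant and $\chi^n\neq1$, so $h=0$.
\end{proof}

Finally, assume that $F/K$ is abelian, with group $\Delta$ of order prime to $q$, and let $\fp$ be admissible. Then $\Gal(L/K)=G\times\Delta$. Let $k'$ be a finite extension of $\kappa$ and $\psi\colon\Delta\to k'^\times$ a character. For an $A[\Delta]$-module $X$ let $X_\psi$ be the $\psi$-eigenspace of $k'\otimes X$, which is a $k'[t]$-module. Regarding $\psi$ as a primitive character on the monic polynomials by the Artin map, put
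\[
	L(n,\psi)=\sum_{a\text{ monic}}\frac{\psi(a)}{a^n},\qquad
	b_n(\psi)=\frac{L(n,\psi)}{[S_\psi:\epsilon U_n(S)_\psi]},
\]
where the index is taken over $k'[t]$.

\begin{theorem}\label{thmtwist}
The number $b_n(\psi)$ is a nonzero element of $k'(t)$ without pole at $t=\alpha$. It vanishes at $t=\alpha$ if and only if the eigenspace
\[
	\big(k'\otimes_\kappa\Hfl\big)(\chi^{n-1}\psi^{-1})
\]
is nonzero, and the dimension of this space is at most the order of vanishing.
\end{theorem}

Taking $F=K(C[\fb])$ with $\fb$ square-free and prime to $\fp$, this covers every Dirichlet character with values in an algebraic closure of $k$.

\begin{proof}
Fang's equivariant class number formula \cite[\S 1]{FangEq} states that
\[
	L(n,\psi)=[\Lie(S)_\psi:U_\psi]\cdot|H_\psi|,
\]
with index and Fitting ideal over $k'[t]$. The functor $X\mapsto X_\psi$ is exact, and the maps $\epsilon$, $\pr$ and $\mu$ commute with $\Delta$. Applying the functor to (\ref{eqfive}) and to the index computation which follows it, we obtain
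\[
	b_n(\psi)=|\cK_n(S)_\psi|\cdot[N(S)_\psi:M_\psi].
\]
The last factor lies in $k'(t)^\times$, and is a unit at $t=\alpha$ by Lemma \ref{lemlocal}. So the order of $b_n(\psi)$ at $\alpha$ is the length of the $(t-\alpha)$-primary part of $\cK_n(S)_\psi$.

The isomorphisms of Theorems \ref{thmflat} and \ref{thmresidue} commute with $\Delta$, since $\Delta$ fixes $g$ and preserves the residue pairing. Hence the eigenspace in the statement is the $k'$-linear dual of $\cK_n(S)_\psi/(t-\alpha)\cK_n(S)_\psi$, and the theorem follows.
\end{proof}

\end{document}
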